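\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{TMain}{Theorem \ref{T:Main}}
\newtheorem*{TTori}{Theorem \ref{T:Tori}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Efficient multisections of high-dimensional manifolds}
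\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kindred called a multisection {\it efficient} if the genus of each 1-handlebody equals the rank of the fundamental group, and he constructed efficient PL multisections of odd-dimensional tori. We prove that every closed smooth or PL manifold of dimension $n\geq5$ has an efficient multisection. The number of pieces may be any $k$ with $n/2<k<n$, so the result covers both the multisections of Rubinstein--Tillmann and those of Ben Aribi--Courte--Golla--Moussard. For every torus $T^n$ and every such $k$, we also give an explicit efficient smooth multisection. It is invariant under permutations of the coordinates, and it can be made symmetric under diagonal translation exactly when $n$ and $k$ are coprime.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A Heegaard splitting cuts a closed 3-manifold\footnote{Manifolds are smooth or piecewise-linear (PL) and need not be orientable. The ambient manifold $X$ is always closed and connected. We use \cite{rs} for PL topology.} into two 1-handlebodies,\footnote{An {\bf $h$-handlebody} is a compact manifold, not assumed connected, built from handles of index at most $h$. In the smooth category, corners are rounded first. The {\bf genus} of a connected 1-handlebody is the rank of its fundamental group.} and a Gay--Kirby trisection cuts a closed 4-manifold into three \cite{gk}. There are two established analogs in dimension $n$. Rubinstein--Tillmann use $\lfloor n/2\rfloor+1$ pieces \cite{rt}, while Ben Aribi--Courte--Golla--Moussard use $n-1$ pieces \cite{bcgm}. These are the extreme cases of the following notion.

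\begin{definition}\label{D:Multi}
Let $n/2<k<n$. A {\bf $k$-section}, or {\bf multisection}, of a closed $n$-manifold $X$ is a decomposition $X=\bigcup_{i\in\Z_k}X_i$ such that:
\begin{itemize}
\item The pieces meet in the standard way (Definition \ref{D:Filling}). In particular, $X_I=\bigcap_{i\in I}X_i$ is a manifold of dimension $n+1-|I|$, and $\Sigma=X_{\Z_k}$ is closed.
\item For each nonempty $I\subsetneq\Z_k$, $X_I$ is a $\min\{|I|,n-k\}$-handlebody.
\end{itemize}
\end{definition}

Much is known about existence. For $k=\lfloor n/2\rfloor+1$, it was proved by Rubinstein--Tillmann in the PL category and by Lambert-Cole--Miller for smooth oriented 5-manifolds \cite{lcm}. For $k=n-1$, it was proved in dimension five in \cite{bcgm}, and recently in all dimensions and both categories by Courte--Moussard--Ren--Zhou \cite{cmrz}. Sadykov then determined which nondecreasing bounds on the handle indices of the $X_I$ can be attained in every closed PL $n$-manifold \cite{sad}. His theorem gives PL $k$-sections for all $n/2<k<n$.

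These theorems bound the indices of the handles, but they do not minimize their number. The genus of each piece satisfies $g(X_i)\geq\rank\pi_1(X)$, and following Kindred \cite{kin} we single out the case of equality.

\begin{definition}
A multisection is {\bf efficient} if $g(X_i)=\rank\pi_1(X)$ for every $i$.
\end{definition}

The main theorem of \cite{kin} gives an efficient PL $k$-section of the torus $T^{2k-1}$. We will show that efficient multisections exist in every manifold of dimension at least five:

\begin{TMain}
Let $X$ be a closed smooth (resp.\ PL) manifold of dimension $n\geq5$, and let $n/2<k<n$. Then $X$ has a smooth (resp.\ PL) $k$-section with genera $g_0,\dots,g_{k-1}$ if and only if every $g_i\geq\rank\pi_1(X)$. In particular, $X$ has an efficient $k$-section.
\end{TMain}

For example, if $X$ is simply connected, then it is a union of $n-1$ balls, any proper subcollection of which meets in a 1-handlebody. The theorem is false in dimension three, where Heegaard genus can exceed rank \cite{bz}. In dimension four it would imply the smooth Poincar\'e conjecture, because an efficient trisection of a homotopy sphere has central surface $S^2$.

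Kindred's multisections are also explicit and symmetric. Our second theorem keeps these features, for tori of either parity and in the smooth category. A {\bf subcube} of $T^n=(\R/k\Z)^n$ is a unit cube with integer vertices.

\begin{TTori}
Let $n/2<k<n$. Then $T^n$ has an efficient smooth $k$-section, and an efficient PL $k$-section into unions of subcubes, whose pieces are invariant under the permutation action of $S_n$. If $\gcd(n,k)=1$, both can be chosen so that $X_{r+1}=X_r+(1,\dots,1)$ for all $r$. If $\gcd(n,k)>1$, no smooth $k$-section has both symmetries.
\end{TTori}

The PL case $n=2k-1$ is Kindred's theorem, with the same pieces. The case $(n,k)=(6,4)$ answers his question about efficient quadrisections of $T^6$.\footnote{We use the bounds of \cite{rt}. In even dimensions $n\geq6$, the definition printed in \cite{kin} is stricter, and no torus satisfies it; see Remark \ref{R:Cup}.} He also asked whether his multisections are smoothable, and whether all smooth manifolds have smooth multisections with $\lfloor n/2\rfloor+1$ pieces. Both answers are yes.

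The paper is organized as follows.
\begin{itemize}
\item \S\ref{S:General} gives the local model, the stabilization moves, and the lower bound on genus.
\item \S\ref{S:Smooth} uses classical smoothing theory to show that PL multisections of smooth manifolds can be smoothed.
\item \S\ref{S:Tori} proves Theorem \ref{T:Tori} by Morse theory.
\item \S\ref{S:Main} proves Theorem \ref{T:Main}. We lower the genus of a piece by giving it a 2-handle taken from the other pieces. The main point is that the resulting 2-handles in the deeper intersections can all be cancelled, using stabilizations that change no $g(X_i)$.
\end{itemize}

\section{Fillings and efficiency}\label{S:General}

Throughout, $d=n+1-k$ is the dimension of $\Sigma$, so $2\leq d\leq k$. We write $J=\Z_k\setminus\{0\}$, $I^c=\Z_k\setminus I$, and $I\cup j=I\cup\{j\}$.

\subsection{Fillings}

For a finite set $I$, divide $V_I=\{y\in\R^I:\sum y_i=0\}$ into the cones $\{y_i=\max_jy_j\}$, $i\in I$. Given a finite cover of $X$ by compact sets $X_i$, let $I(x)=\{i:x\in X_i\}$.

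\begin{definition}\label{D:Filling}
The cover is a smooth (resp.\ PL) {\bf filling} if each $x\in X$ is the origin of a smooth (resp.\ PL) chart with values in $V_{I(x)}\times\R^{n+1-|I(x)|}$, in which each $X_i$, $i\in I(x)$, is the product of the $i^{\text{th}}$ cone with the second factor.
\end{definition}

The name goes back to Takens and Singhof \cite{tak,sin}; the smooth model is that of \cite{bcgm}. We use three standard facts about PL fillings.
\begin{itemize}
\item[(F1)] A cover by subpolyhedra is a filling if and only if each nonempty $X_I$ is an $(n+1-|I|)$-manifold with $\partial X_I=\bigcup_{j\notin I}X_{I\cup j}$. Indeed, the link of $x$ in $X_I$ is then a sphere for $I=I(x)$ and a ball for smaller $I$, and one builds a chart by successive coning.
\item[(F2)] Merging two pieces $X_i,X_j$ gives a filling. To see this, replace the coordinates $y_i,y_j$ by $\max\{y_i,y_j\}$ and $y_i-y_j$.
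\item[(F3)] $X_I$ has a neighborhood $X_I\times\Delta$ in $\bigcup_{i\in I}X_i$, where $\Delta$ is a simplex about $0\in V_I$. The pieces $X_i$, $i\in I$, meet it according to the cones of $V_I$, and each other $X_j$ meets it in $X_{I\cup j}\times\Delta$. See \cite[Lemma 2.4]{bcgm} and \cite{sad}.
\end{itemize}

Functions $f_i$ on $X$ {\bf define} the cover $X_i=\{f_i=\max_jf_j\}$. Only the differences $f_i-f_j$ need to be single-valued. Smooth functions are {\bf regular} if, at each $x$, the differentials $df_i$, $i\in I(x)$, are affinely independent. They then define a smooth filling.

Given a cell structure on $X$, continuous functions that are smooth on each closed cell are {\bf cellwise regular} if their restrictions to every open cell are regular. Suppose the cells are convex polytopes and the functions are affine on each cell and cellwise regular. Then the differences indexed by $I(x)$ extend to PL coordinates near $x$, so the functions define a PL filling.

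\subsection{Spheres and stabilizations}

The next example is the construction of \cite[Lemma 4.1]{bcgm}, where $d=2$.

\begin{example}\label{Ex:Sphere}
Let $\varnothing\neq A\subsetneq\Z_k$. Take convex polyhedral balls $E_\varnothing\subset V_A\times\R^2$ and $E'_\varnothing\subset V_{A^c}\times\R^d$ about the origins. The cones divide their boundaries into pieces $E_i$, $i\in A$, and $E'_i$, $i\in A^c$. All the $E_L$ and $E'_L$ are balls, except that $E_A=S^1$ and $E'_{A^c}=S^{d-1}$. Thus $S^n=\partial(E_\varnothing\times E'_\varnothing)$ has a PL filling with intersections
\[S_I=E_{I\cap A}\times E'_{I\setminus A}.\]
For $I\neq\Z_k$, this is $S^1\times(\text{ball})$ if $A\subset I$, it is $(\text{ball})\times S^{d-1}$ if $A^c\subset I$, and otherwise it is a ball.
\end{example}

An {\bf $A$-stabilization} of a PL filling is its connected sum with this one, taken at central points. It replaces $\Sigma$ by $\Sigma\#(S^1\times S^{d-1})$, and each other $X_I$ by the boundary sum $X_I\natural S_I$.

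\subsection{The fundamental group}

The inequality below is due to Kindred when $k=\lfloor n/2\rfloor+1$; see also \cite{rt}.

\begin{prop}\label{P:Pi1}
In any $k$-section, every $X_I$ is nonempty and connected, and $\pi_1(X_i)\to\pi_1(X)$ is onto. Hence $g(X_i)\geq\rank\pi_1(X)$. Moreover, the kernel of $\pi_1(X_0)\to\pi_1(X)$ is the image of the kernel of $\pi_1(\Sigma)\to\pi_1(X_J)$.
\end{prop}

\begin{proof}
For $I\neq\Z_k$, the dual handle decomposition builds $X_I$ from $\partial X_I$ with handles of index at least $(n+1-|I|)-(n-k)=k+1-|I|\geq2$. Adding these in order of decreasing $|I|$, we obtain each $X_I$, and also $X$, from $\Sigma$ by attaching cells of dimension at least two, up to homotopy. So $\Sigma$ and the $X_I$ are nonempty and connected, and $\pi_1(\Sigma)$ maps onto $\pi_1(X_I)$ and onto $\pi_1(X)$.

Likewise, we obtain $X$ from $X_0\cup_\Sigma X_J$ by adding the $X_I$ with $I\subsetneq J$, whose cells have dimension at least three. The last claim now follows from van Kampen's theorem.
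\end{proof}

\section{Smoothing}\label{S:Smooth}

This section gives two ways to recognize equivalent fillings and uses them to smooth PL fillings. Both lemmas will be needed again for tori. A {\it piecewise smooth} homeomorphism is one that restricts to a smooth embedding on each simplex of some PL triangulation.

\begin{lemma}\label{L:Collapse}
Let $P=\bigcup P_i$ be a PL filling, let $q:P\to Q$ be a PL map onto a polyhedron, and let $Q_i=q(P_i)$. Suppose that $q^{-1}(x)\cap P_I$ is nonempty and collapsible whenever $x\in Q_I$. Then some PL homeomorphism $P\to Q$ carries each $P_i$ onto $Q_i$.
\end{lemma}

\begin{proof}
We adapt the dual cell argument of Cohen and use the following result \cite[\S5]{cohen}. Let $M$ be a combinatorial $m$-manifold, and let $\sigma$ be a simplex in the image of a simplicial map defined on $M$. Then the preimage of the dual cone of $\sigma$ is an $(m-\dim\sigma)$-manifold which collapses to the preimage of the barycenter. Its boundary consists of its points that lie over the base of the cone or in $\partial M$.

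Triangulate so that $q$ is simplicial and the $P_i$ are subcomplexes. For $\sigma\subset Q_I$, let $C=C(\sigma,I)$ be the dual cone of $\sigma$ in $Q_I$, and let $B=B(\sigma,I)=P_I\cap q^{-1}(C)$. Then $B$ is a collapsible manifold, hence a ball, and $\partial B=B'\cup B''$, where
\[B'=\bigcup_{\tau>\sigma}B(\tau,I),\qquad B''=\bigcup_{L\supsetneq I}B(\sigma,L)=B\cap\partial P_I.\]
The corresponding unions $C'$ and $C''$ are the base of $C$ and a possibly empty subcone.

We construct compatible homeomorphisms $B(\sigma,I)\to C(\sigma,I)$ by downward induction on $\dim\sigma+|I|$. Thus $B'\cup B''\to C'\cup C''$ is given. If $B''$ is empty, extend by coning. Otherwise $B''$ is a manifold, by Cohen's result for $\partial P_I$, and it is homeomorphic to a cone, so it is a ball. Its closed complement $B'$ in $\partial B$ is then a ball with boundary $B'\cap B''$. Hence $C'$ is a ball with boundary $C'\cap C''$, and $C$ is a ball with boundary $C'\cup C''$. So the map extends in this case too.
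\end{proof}

\begin{lemma}\label{L:Flow}
Give a smooth manifold $X$ a smooth triangulation or cubulation. Let $f^\tau=(f^\tau_i)$, $0\leq\tau\leq1$, be a family which is smooth on each $(\text{closed cell})\times[0,1]$ and cellwise regular for each $\tau$. Then a homeomorphism of $X$, restricting to a diffeomorphism of each closed cell, carries the cover defined by $f^0$ to the cover defined by $f^1$.
\end{lemma}

\begin{proof}
A vector tangent to the open cell through $x$ extends near $x$ to a {\it parallel} field, meaning one that is constant in the affine coordinates of each cell. Such a field is continuous and tangent to all cells. By cellwise regularity, near any $(x,\tau)$ there is a combination $\xi$ of parallel fields, with continuous and cellwise smooth coefficients, such that
\[(\partial_\tau+\xi)(f_i-f_j)=0\]
for all $i,j$ which attain the maximum at $(x,\tau)$. Shrink the neighborhood so that no other index attains the maximum in it, and patch these fields with a partition of unity. The resulting flow exists on each closed cell and agrees on common faces. The set of maximal indices is locally constant along each trajectory, hence constant.
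\end{proof}

\begin{prop}\label{P:Smooth}
Give a smooth manifold $X$ its Whitehead PL structure. Every PL filling of $X$ is carried to a smooth filling by a piecewise smooth homeomorphism. Each $X_I$ that is a PL $h$-handlebody is carried to a smooth $h$-handlebody.
\end{prop}

\begin{proof}
We first find defining functions. Let $\Delta^I$ be the face of the standard simplex with vertex set $I$, and let
\[P=\bigcup_IX_I\times\Delta^I.\]
This is a PL manifold. Indeed, over a standard chart, $(y,t)\mapsto y+t$ identifies the relevant pairs with the hyperplane $\sum z_i=1$; one recovers $t$ as the point of the simplex nearest to $z$. Triangulate $X$ with the $X_i$ as subcomplexes. The barycentric coordinates $t_i$ are cellwise regular on the cells $\sigma\times\Delta^I$, so they define a filling of $P$. The fiber of $P\to X$ over $x$ is $\Delta^{I(x)}$. It meets $P_I$ in a convex polytope, which is nonempty exactly when $I\subset I(x)$. So Lemma \ref{L:Collapse} identifies the filling of $P$ with the given one.

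Subdivide $P$ so that this identification is a smooth triangulation of $X$. Adding small generic constants to the $t_i$ makes them cellwise regular on the subdivision. It does not change the PL type of the filling, since the complex of convex cells $(\sigma\times\Delta^I)\cap P_L$ keeps its combinatorial type.

Now mollify the Lipschitz functions $t_i$ on $X$, using charts and a partition of unity, to get smooth functions $f_i$. Along a parallel field, which is continuous, the derivative of $t_i$ is constant. Hence the derivative of $f_i$ along it converges locally uniformly to that constant as the mollification gets finer. By compactness, $(1-\tau)t+\tau f$ is cellwise regular for all $\tau\in[0,1]$ once the mollification is fine enough. In particular, $f$ is regular, and Lemma \ref{L:Flow} gives the first claim.

The second claim follows from two classical theorems, valid in all dimensions. By the Cairns--Hirsch product theorem \cite[Part I]{hm}, if $M$ is a compact PL manifold, possibly with boundary, then every compatible smoothing of $M\times\R^r$ is isotopic to the product of a smoothing of $M$ with $\R^r$. Also, every compatible smoothing of a PL ball is a smooth disk \cite{mun}. Given a PL handle decomposition of a smooth manifold, we may therefore arrange that the last handle is a tubular neighborhood of a smooth properly embedded disk, its co-core. It is then a smooth handle of the same index. Remove it, round the corners, and repeat.
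\end{proof}

\section{Multisections of tori}\label{S:Tori}

In this section, $n/2<k<n$ and $T^n=(\R/k\Z)^n$.

\subsection{Notation and examples}

\begin{notation}\label{N:c}
Fix real numbers $c_r$, $r\in\Z$, such that
\[c_{r+k}=c_r+n,\qquad 1<c_{r+1}-c_r<2,\qquad c_0,\dots,c_{k-1}\text{ are distinct modulo }1.\]
If $\gcd(n,k)=1$, take $c_r=rn/k$. Otherwise, perturb these values slightly.
\end{notation}

The pieces of the PL multisection will be the following unions of subcubes:
\begin{equation}\label{E:Q}
Q_r=\bigl\{x\in T^n:\ \#\{j:x_j\in[r,r+s]\}\geq c_{r+s}-c_r\text{ for }s=1,\dots,k-1\bigr\}.
\end{equation}

\begin{example}
If $n=2k-1$, then $\lceil c_s-c_0\rceil=2s$. So $Q_0$ is the $S_n$-orbit of $[0,1]^2\times\cdots\times[0,k-1]^2\times[0,k]$, as in \cite{kin}. The case $(n,k)=(4,3)$ is Kindred's trisection of $T^4$. For any coprime $n$ and $k$, the subcubes of $Q_0$ are indexed by rational parking functions; compare \cite[\S9.3]{gors}.
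\end{example}

\begin{example}\label{Ex:T6}
For $(n,k)=(6,4)$, take $(c_0,c_1,c_2,c_3)=(0,1.6,3.2,4.8)$. The arcs $[r,r+1]$, $[r,r+2]$, $[r,r+3]$ must contain at least $2,4,5$ coordinates when $r=0,1$, and at least $2,3,5$ coordinates when $r=2,3$. The four pieces contain $864$, $864$, $1184$ and $1184$ of the $4^6$ subcubes.
\end{example}

To get smooth pieces, we count the coordinates in an arc with a smooth weight.

\begin{notation}
Let $\delta=\frac14$, and call $W_r=(r-\delta,r+\delta)\subset\R/k\Z$ the $r^{\text{th}}$ {\bf window}. Fix a smooth function $\phi:\R\to\R$ such that
\begin{itemize}
\item $\phi(t+k)=\phi(t)+1$ for all $t$, and $\phi=1$ on $[\delta,k-\delta]$;
\item $\phi'(t)>0$ and $t\phi''(t)\leq0$ for $|t|<\delta$.
\end{itemize}
For instance, $\phi'$ can be a multiple of $\exp(-1/(\delta^2-t^2))$ on $(-\delta,\delta)$. Put $\phi_r(t)=\phi(t-r)$ and
\begin{equation}\label{E:X}
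f_r(x)=c_r+\sum_{j=1}^n\phi_r(x_j),\qquad X_r=\{x\in T^n:f_r(x)=\max_sf_s(x)\}.
\end{equation}
\end{notation}

Note that $f_{r+k}=f_r$, and that adding $k$ to a coordinate adds 1 to every $f_r$. So each $f_r$ is defined on $T^n$ modulo 1, and the differences are real-valued. Explicitly, for $1\leq s\leq k-1$,
\begin{equation}\label{E:Diff}
f_r-f_{r+s}=\sum_{j=1}^n(\phi_r-\phi_{r+s})(x_j)-(c_{r+s}-c_r),
\end{equation}
where $\phi_r-\phi_{r+s}\geq0$ is a smoothing of the indicator function of the arc $[r,r+s]$.

\subsection{Combinatorics}

\begin{lemma}\label{L:Regular}
At each $x\in T^n$, the nonzero $df_r$ are linearly independent. If $df_r=0$, then $f_r(x)\equiv c_r\pmod 1$, and this happens for at most one $r\in I(x)$. Hence the $f_r$ are regular, and (\ref{E:X}) is a smooth filling.
\end{lemma}

\begin{proof}
The form $df_r$ involves exactly those $dx_j$ with $x_j\in W_r$, and the windows are disjoint. If no coordinate lies in $W_r$, then every $\phi_r(x_j)$ is an integer. Finally, the $f_r(x)$, $r\in I(x)$, are equal, while the $c_r$ are distinct modulo 1.
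\end{proof}

For $r\in\Z_k$, let $A_r\subset\R/\Z$ be the image of the interval $[c_{r-1}+1,c_r]$.

\begin{lemma}\label{L:Mid}
A point $x\in X_r$ has at most one coordinate equal to $r-\frac12$. If it has one, then $f_r(x)\in A_r$.
\end{lemma}

\begin{proof}
Let $e$ be the number of such coordinates, and let $\theta\geq0$ be the sum of $1-\phi(t)$ over the coordinates $r+t$ with $|t|<\delta$. Since $f_{r-1}(x)\leq f_r(x)$, equation (\ref{E:Diff}) gives
\[e+\theta\leq c_r-c_{r-1}<2.\]
So $e\leq1$. If $e=1$, then $0\leq\theta\leq c_r-c_{r-1}-1$, and $f_r(x)\equiv c_r-\theta\pmod1$.
\end{proof}

The arcs $A_r$ are laid end to end. Each has length strictly between 0 and 1, and their total length is $n-k$. Consequently:

\begin{obs}\label{O:Arcs}
Each point of $\R/\Z$ lies in exactly $n-k$ of the half-open arcs $A_r\setminus\{c_r\}$. If $\varnothing\neq I\subsetneq\Z_k$, then the $A_r$, $r\in I$, have total length less than $h=\min\{|I|,n-k\}$. So some closed arc $Z$ of positive length contains no $c_r$ and meets at most $h-1$ of the $A_r$, $r\in I$.
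\end{obs}

\subsection{Handle decompositions}

Fix a nonempty $I\subsetneq\Z_k$ and an index $i\in I$. Given a smooth function $\Phi$ on $T^n$, call $x\in X_I$ {\bf stationary} if it is a critical point of some
\[\mathcal L=\Phi+\sum_r\lambda_rf_r,\quad\text{where }\ \sum_r\lambda_r=0,\quad\lambda_r=0\text{ for }r\notin I(x),\quad\lambda_r\geq0\text{ for }r\notin I.\]
By regularity, $x$ determines the multipliers $\lambda_r$. Let $\nu(x)$ be the number of nonpositive eigenvalues of the $n\times n$ matrix $\Hess\mathcal L(x)$. The next proof uses the logarithmic barrier from constrained optimization \cite{fm}.

\begin{lemma}\label{L:Morse}
If $\nu(x)\leq h$ at every stationary point, then $X_I$ is an $h$-handlebody. If $|I|=1$ and all stationary points are interior nondegenerate critical points of $\Phi$, then $X_I$ has a handle decomposition with one handle for each of them, of the same index.
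\end{lemma}

\begin{proof}
For $s\notin I$, let $p_s=f_i-f_s$. On the interior of $X_I$, consider the proper function
\[\Phi_\ep=\Phi-\ep\sum_{s\notin I}\log p_s,\qquad\ep>0.\]
By regularity, some vector field on $X_I$ increases each $p_s$ wherever $p_s=0$. This field decreases $\Phi_\ep$ near $\partial X_I$. So a high sublevel set of $\Phi_\ep$ contains all critical points and is a copy of $X_I$ with rounded corners.

A critical point $x_\ep$ of $\Phi_\ep$ is a critical point on $T^n$ of some $\mathcal L_\ep=\Phi+\sum\lambda_rf_r$, where $\sum\lambda_r=0$ and $\lambda_s=\ep/p_s(x_\ep)>0$ for $s\notin I$. The Hessian of $\Phi_\ep$ there is the restriction to the tangent space of $X_I$ of
\[\Hess\mathcal L_\ep+\ep\sum_{s\notin I}p_s^{-2}\,dp_s^2\ \geq\ \Hess\mathcal L_\ep.\]
Suppose $x_\ep\to x$ along a sequence $\ep\to0$. The multipliers with $r\notin I(x)$ tend to zero, so the others converge, by regularity at $x$. Thus $x$ is stationary and $\Hess\mathcal L_\ep(x_\ep)\to\Hess\mathcal L(x)$. By compactness, for small $\ep$ the Hessian at every critical point of $\Phi_\ep$ has at most $h$ nonpositive eigenvalues. This persists under a $C^2$-small perturbation to a Morse function, which proves the first claim.

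For the second claim, critical points of $\Phi_\ep$ accumulate only at stationary points, and near each of these there is exactly one, of the same index.
\end{proof}

Our functions $\Phi$ will be assembled from functions of one variable. Since $t\phi''(t)\leq0$, the map $t\mapsto t/\phi'(t)$ has positive derivative and is a diffeomorphism $(-\delta,\delta)\to\R$. Fix a large constant $M$. For each nonempty $K\subset\Z_k$, choose a smooth function $u_K$ on $\R/k\Z$ such that:
\begin{itemize}
\item $u_K'(r+t)=t-M\phi'(t)$ for $r\in K$ and $|t|\leq\delta$;
\item for $r\in K$, $u_K$ has a nondegenerate maximum at $r-\frac12$, and $u_K'<0$ on $(r-\frac12,r-\delta]$;
\item $u_K'>0$ everywhere else.
\end{itemize}
Such a function exists, because the unspecified positive and negative parts of $u_K'$ can be balanced to give integral zero. Put $U_K(x)=\sum_ju_K(x_j)$.

\begin{lemma}\label{L:Count}
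Let $\varnothing\neq K\subset I$. Suppose $x\in X_I$ is a critical point of $\eta U_K+\sum_r\Lambda_rf_r$, where $\eta>0$ and $\Lambda_r\geq0$ for $r\notin K$. Then each coordinate of $x$ lies in $W_r$ or equals $r-\frac12$, for some $r\in K$. The Hessian at $x$ has at most $\#\{r\in K:f_i(x)\in A_r\}$ nonpositive eigenvalues.
\end{lemma}

\begin{proof}
Up to a constant, the function is $\sum_j\psi(x_j)$, where $\psi=\eta u_K+\sum_r\Lambda_r\phi_r$. So every $\psi'(x_j)=0$, and the Hessian is diagonal with entries $\psi''(x_j)$. We have $\psi'>0$ on $W_r$ for $r\notin K$, and $\psi'=\eta u_K'$ outside the windows. This gives the first claim. For $r\in K$ and $|t|<\delta$,
\begin{equation}\label{E:Window}
\frac{\psi'(r+t)}{\phi'(t)}=\eta\left(\frac{t}{\phi'(t)}-M\right)+\Lambda_r.
\end{equation}
The right side has positive derivative, so $\psi''>0$ at any zero of $\psi'$ in $W_r$. Thus only coordinates equal to some $r-\frac12$, $r\in K$, contribute nonpositive eigenvalues. Apply Lemma \ref{L:Mid}, noting that $f_r(x)=f_i(x)$ for $r\in K$.
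\end{proof}

\begin{prop}\label{P:Genus}
Each $X_r$ is a 1-handlebody of genus $n$.
\end{prop}

\begin{proof}
After relabeling, assume $r=0$. Take $I=\{0\}$ and $\Phi=U_{\{0\}}$, and define $t_M\in(0,\delta)$ by $t_M/\phi'(t_M)=M$. At a stationary point $x$, we have $\lambda_0=-\sum_{s\neq0}\lambda_s\leq0$. By Lemmas \ref{L:Mid} and \ref{L:Count} and equation (\ref{E:Window}), all coordinates of $x$ lie in $[t_M,\delta)$, except that one may equal $-\frac12$. At any point of this form, (\ref{E:Diff}) gives
\[f_0-f_s\geq(n-1)\phi(t_M)-(c_{k-1}-c_0)\qquad(1\leq s\leq k-1).\]
Since $c_{k-1}-c_0<n-1$ and $\phi(t_M)\to1$ as $M\to\infty$, this is positive for large $M$. So all such points are interior to $X_0$, and the multipliers vanish. The stationary points are therefore $(t_M,\dots,t_M)$, of index 0, and the $n$ permutations of $(-\frac12,t_M,\dots,t_M)$, of index 1. They are nondegenerate, so Lemma \ref{L:Morse} applies.
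\end{proof}

Taking $\Phi=U_I$ already shows that $X_I$ is an $|I|$-handlebody, which suffices when $n=2k-1$. To obtain the bound $n-k$ as well, we let $K$ depend on the value of $f_i$.

\begin{prop}\label{P:XI}
If $2\leq|I|\leq k-1$, then $X_I$ is an $h$-handlebody, where $h=\min\{|I|,n-k\}$.
\end{prop}

\begin{proof}
Take $Z$ from Observation \ref{O:Arcs}, and a smooth $G:\R/\Z\to\R$ with $G'=1$ outside $Z$. Choose smooth functions $\chi_*,\chi_0,\dots,\chi_{k-1}$ on $\R/\Z$ with disjoint supports, such that $\chi_*=1$ on an open arc $O_*\supset Z$ and $\chi_r=1$ on an open arc $O_r\ni c_r$. Since $O_*$ contains no $c_r$, it meets the same arcs $A_r$ as $Z$ does. Let
\[\Phi=G(f_i)+\eta\Bigl(\chi_*(f_i)\,U_I+\sum_{r\in\Z_k}\chi_r(f_i)\,U_{I\setminus\{r\}}\Bigr).\]
By Lemma \ref{L:Morse}, it suffices to show that $\nu\leq h$ at all stationary points when $\eta>0$ is small.

Suppose not. Then along a sequence $\eta\to0$ there are stationary points $x_\eta\to x$ with $\nu(x_\eta)>h$. From the multipliers at $x_\eta$, define $\Lambda_i=\lambda_i+G'(f_i(x_\eta))$ and $\Lambda_r=\lambda_r$ for $r\neq i$. By regularity at $x$, these converge to numbers $\Lambda^0_r$, which vanish for $r\notin I(x)$ and satisfy
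\begin{equation}\label{E:Limit}
\sum_r\Lambda_r^0\,df_r(x)=0,\qquad\sum_r\Lambda_r^0=G'(f_i(x)).
\end{equation}
If $\Phi=G(f_i)+\eta U_K$ near $x_\eta$, then $x_\eta$ is a critical point of $\eta U_K+\sum\Lambda_rf_r$, and at that point
\begin{equation}\label{E:Hess}
\Hess\mathcal L=\Hess\Bigl(\eta U_K+\sum_r\Lambda_rf_r\Bigr)+G''(f_i)\,df_i^2.
\end{equation}

\underline{Case 1:} $f_i(x)\in Z$. For small $\eta$, we have $f_i(x_\eta)\in O_*$, so (\ref{E:Hess}) holds with $K=I$. By Lemma \ref{L:Count}, its first term has at most $h-1$ nonpositive eigenvalues. Its second term has rank at most one. Hence $\nu(x_\eta)\leq h$.

\underline{Case 2:} $f_i(x)\notin Z$. Then $\sum\Lambda^0_r=1$. By (\ref{E:Limit}) and Lemma \ref{L:Regular}, there is an index $r$ with $\Lambda_r^0=1$ and $f_i(x)\equiv c_r\pmod 1$. For small $\eta$, we thus have $\Lambda_r>0$ and $f_i(x_\eta)\in O_r$. So (\ref{E:Hess}) holds with $K=I\setminus\{r\}$ and $G''=0$, and Lemma \ref{L:Count} applies to this $K$. Since $O_r$ contains no $c_s$ with $s\in K$, Observation \ref{O:Arcs} gives
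\[\nu(x_\eta)\leq\#\bigl\{s\in K:f_i(x_\eta)\in A_s\setminus\{c_s\}\bigr\}\leq\min\{|I|,n-k\}.\]
Both cases contradict $\nu(x_\eta)>h$.
\end{proof}

\subsection{Subcubes and symmetry}

\begin{prop}\label{P:Cubes}
A piecewise smooth homeomorphism of $T^n$ carries each $Q_r$ from (\ref{E:Q}) onto $X_r$. The $Q_r$ form an efficient PL $k$-section.
\end{prop}

\begin{proof}
Cubulate $T^n$ by cutting each circle at the ends of the windows. Let $\bar\phi$ agree with $\phi$ outside $(-\delta,\delta)+k\Z$ and be affine on the closure of each of these intervals. Using $\bar\phi$ in (\ref{E:X}) gives functions $\bar f_r$ and pieces $P_r$. The proof of Lemma \ref{L:Regular} applies on each open cube to $(1-\tau)\bar\phi+\tau\phi$. So the $P_r$ form a PL filling, and Lemma \ref{L:Flow} carries it to the $X_r$. Each $P_I$ thus triangulates $X_I$ smoothly and inherits a PL handle decomposition with the same indices.

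Let $q:T^n\to T^n$ collapse each closed window to its center in each coordinate, and be affine between the windows. A fiber $q^{-1}(x)$ is a cube, on which the $\bar f_r$ are affine functions of disjoint sets of coordinates. Its image under $(\bar f_r)_r$ is therefore a box $\prod_r[l_r,m_r]$. Let $l=\max_sl_s$. The fiber meets $P_I$ if and only if $m_r\geq l$ for all $r\in I$. Indeed, this condition is clearly necessary, and if it holds we can take $\bar f_r=l$ for $r\in I$ and $\bar f_s=l_s$ for $s\notin I$. By (\ref{E:Diff}),
\[m_r-l_{r+s}=\#\{j:x_j\in[r,r+s]\}-(c_{r+s}-c_r),\]
so the condition says that $x\in Q_I$. Since $q^{-1}(x)\cap P_I$ is convex, Lemma \ref{L:Collapse} applies.
\end{proof}

\begin{theorem}\label{T:Tori}
Let $n/2<k<n$. Then $T^n$ has an efficient smooth $k$-section, and an efficient PL $k$-section into unions of subcubes, whose pieces are invariant under the permutation action of $S_n$. If $\gcd(n,k)=1$, both can be chosen so that $X_{r+1}=X_r+(1,\dots,1)$ for all $r$. If $\gcd(n,k)>1$, no smooth $k$-section has both symmetries.
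\end{theorem}

\begin{proof}
By Lemma \ref{L:Regular} and Propositions \ref{P:Genus}--\ref{P:Cubes}, both (\ref{E:X}) and (\ref{E:Q}) are efficient $k$-sections. Their formulas are $S_n$-invariant. When $c_r=rn/k$, the translation symmetry is clear for (\ref{E:Q}), and for (\ref{E:X}) it follows from $f_{r+1}(x+(1,\dots,1))=f_r(x)+n/k$.

Now let $e=\gcd(n,k)>1$, and suppose a smooth $k$-section has both symmetries. Let $x(t)\in T^n$ consist of $e$ blocks of $n/e$ equal coordinates, with values $t+ak/e$ for $a=0,\dots,e-1$. Write $I_t=I(x(t))$, so that $I_{t+1}=I_t+1$. Since $x(t+k/e)$ is a permutation of $x(t)$, we have $I_t+k/e=I_t$. Hence $e$ divides $|I_t|$.

The finite group $(S_{n/e})^e$ fixes $x(t)$. Its action on the normal space $V_{I_t}$ preserves every cone, and so fixes each extreme ray pointwise. This action is therefore trivial. The fixed subspace of the group in $\R^n$ has dimension $e$, so $|I_t|-1\leq e$. As $e>1$, it follows that $|I_t|=e$ for all $t$.

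Since $I_{t'}\subset I_t$ for $t'$ near $t$, the set $I_t$ is constant. Then $I_t+1=I_t$, so $e=k$. But $k$ cannot divide $n$ when $n/2<k<n$.
\end{proof}

\begin{rem}\label{R:Cup}
The range $k>n/2$ cannot be enlarged. If $k$ 1-handlebodies cover $T^n$, then every product of $k$ cohomology classes of degree two vanishes, so $2k>n$.

For $n=2k-2\geq6$, \cite[Definition 1.1]{kin} requires the double intersections to be 1-handlebodies, which \cite{rt} does not. Then $H^3(X_0\cup X_1)=H^3(X_2\cup X_3)=0$. So every product of two classes of degree three and $k-4$ classes of degree two vanishes, which excludes $T^n$. Thus Kindred's conjecture that the subcubes of $T^6$ cannot be partitioned into a quadrisection holds for the stricter definition, while Example \ref{Ex:T6} refutes it for that of Rubinstein--Tillmann. General cup product obstructions of this kind appear in \cite[Theorem 7.16]{cmrz}.
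\end{rem}

\section{General construction}\label{S:Main}

In view of Proposition \ref{P:Smooth}, we work in the PL category until \S\ref{S:Proof}.

\subsection{Transfers}

We need one cut-and-paste move. It is a form of the handle trading used in \cite{tak,sin,cmrz,sad}.

Fix a filling, a nonempty $I\subsetneq\Z_k$, and $j\notin I$. For a compact submanifold $C\subset X_I$ and $K\subset I^c$, write $C_K=C\cap X_{I\cup K}$. Call $C$ {\bf framed} of codimension $p\geq1$ if it comes with a neighborhood $C\times D^p$ in $X_I$ that meets each $X_{I\cup K}$ in $C_K\times D^p$. Write $X^\circ_{I\cup K}$ for the closure of $X_{I\cup K}\setminus(C_K\times D^p)$.

Using (F3), thicken $C\times D^p$ to $N=C\times D^p\times\Delta$. To {\bf transfer} $C$ to $X_j$, replace $X_j$ by $X_j'=X_j\cup N$, replace $X_i$ by $X_i'=\overline{X_i\setminus N}$ for $i\in I$, and keep the other pieces.

\begin{lemma}\label{L:Transfer}
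The transfer is a filling. For $L\subsetneq I$ and $K\subset(I\cup j)^c$:
\begin{enumerate}
\item $X'_{L\cup K}\cong X_{L\cup K}$, provided that $L\cup K\neq\varnothing$;
\item $X'_{L\cup K\cup j}$ is obtained from $X_{L\cup K\cup j}$ by attaching $C_K\times(\text{ball})$ along a neighborhood $C_{K\cup j}\times(\text{ball})$ of $C_{K\cup j}$ in the boundary;
\item $X'_{I\cup K}=X^\circ_{I\cup K}$;
\item $X'_{I\cup K\cup j}$ is the union of $X^\circ_{I\cup K\cup j}$ and $C_K\times S^{p-1}$ along $C_{K\cup j}\times S^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cones of $V_I$ divide the ball $B_\varnothing=D^p\times\Delta$ into pieces $B_i$, $i\in I$, and $N$ meets $X_{L\cup K}$ in $C_K\times B_L$. This gives (1) and (2) when $L=\varnothing$. Since $B_I=D^p$, it also gives (3) and (4).

Suppose $\varnothing\neq L\subsetneq I$. Then $B_L$ is a ball whose boundary is the union of two balls, $\bigcup_{i\in I\setminus L}B_{L\cup i}$ and $R_L=B_L\cap\partial B_\varnothing$. The set $C_K\times B_L$ is a regular neighborhood in $X_{L\cup K}$ of the subpolyhedron $C_K$ of its boundary. Removing it only pushes the boundary inward, which proves (1). The manifold $X_{L\cup K\cup j}$ is pushed inward in the same way, exposing $C_{K\cup j}\times R_L$, and then $C_K\times R_L$ is added. This proves (2). These descriptions also verify (F1).
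\end{proof}

\subsection{Existence}

The next proposition is a case of Sadykov's theorem \cite{sad}, and its extreme cases are in \cite{rt,cmrz}. We give a short proof to keep Theorem \ref{T:Main} self-contained. It starts from the grouping of barycenters used by Rubinstein--Tillmann.

\begin{prop}\label{P:Exist}
If $n/2<k<n$, then every closed PL $n$-manifold has a $k$-section.
\end{prop}

\begin{proof}
For $I\subset\Z_k$ with $|I|\geq d$, consider two conditions on a filling:
\begin{itemize}
\item[(a)] $X_L$ is a $\min\{|L|,d-1\}$-handlebody whenever $L\not\supset I$.
\item[(b)] There is a framed $C\subset X_I$ of codimension $d$ such that, for every $K\subset I^c$, $C_K$ is a disjoint union of balls and $X^\circ_{I\cup K}$ is a $(d-1)$-handlebody.
\end{itemize}
For $I=\Z_k$, condition (a) says that the filling is a $k$-section. We will arrange both conditions for one set $I$ and then enlarge $I$.

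Triangulate $X$, subdivide barycentrically, and color the barycenter of each $p$-simplex with the color $p$. Let $Y_p$ be the union of the cells dual, in the subdivision, to vertices of color $p$. These form a filling with $n+1$ pieces. Each intersection $Y_P$ is a disjoint union of balls, namely the cells dual to simplices with color set $P$. Since $n+1=k+d$, we can group the colors into $d$ pairs and $k-d$ singletons. Merge the pieces accordingly, using (F2), and let $I\subset\Z_k$ index the pairs.

Each pair $\{p,p'\}$ indexed by an element of $L\cap I$ gives a bicollared hypersurface $X_L\cap Y_p\cap Y_{p'}$ in $X_L$. These hypersurfaces are mutually transverse. They stratify $X_L$, and the closed strata are components of various $Y_P$, hence balls. Removing product neighborhoods of the strata, in order of decreasing codimension, exhibits a handle decomposition of $X_L$. The strata of codimension $r$ give the co-cores of its $r$-handles, so all indices are at most $|L\cap I|$. This proves (a). It also proves (b), with $C$ the intersection of the $d$ hypersurfaces in $X_I$.

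Now assume (a) and (b) for some $I\neq\Z_k$. Choose $j\notin I$ and transfer $C$ to $X_j$. Because the $C_K$ are unions of balls, parts (1) and (2) of Lemma \ref{L:Transfer} show that each $X_L$ with $L\not\supset I$ gains only 0- and 1-handles. With part (3), this gives (a) for $I\cup j$.

For (b), take $C'=C_{\{j\}}\times\{\text{pt}\}$ inside the bicollared hypersurface $C_{\{j\}}\times S^{d-1}$ of $X'_{I\cup j}$. It is framed of codimension $d$, and each $C'_K\cong C_{K\cup j}$ is a union of balls. By part (4), removing its neighborhood from $X'_{I\cup K\cup j}$ leaves copies of the $(d-1)$-handlebodies $X^\circ_{I\cup K\cup j}$ and $C_K\times S^{d-1}$, glued along the balls $C_{K\cup j}\times D^{d-1}$. This gluing adds only 1-handles, and $d-1\geq1$. So (b) holds for $I\cup j$.
\end{proof}

\subsection{Changing the genus of one piece}

Our argument also preserves bounds sharper than those of Definition \ref{D:Multi}, so we keep track of them.

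\begin{convention}\label{Conv:Type}
Assume $n\geq5$, so that $k\geq3$. Fix integers $1=a_1\leq\cdots\leq a_{k-1}=d-1$ with $a_r\leq r$, such that $a_2=2$ or $a_{k-2}=d-1$. A $k$-section has {\bf type $a$} if each $X_I$, $I\neq\Z_k$, is an $a_{|I|}$-handlebody.
\end{convention}

The numbers $a_r=\min\{r,d-1\}$ qualify, and every $k$-section has this type. If $a_2=1$, then $k\geq4$, since $k=3$ would give $a_2=n-3\geq2$. Example \ref{Ex:Sphere} therefore shows:

\begin{obs}\label{O:Stab}
A $\{0\}$-stabilization preserves type $a$, raises $g(X_0)$ by one, and changes no other $g(X_j)$. If $a_2=1$ and $i\in J$, then a $\{0,i\}$-stabilization preserves type $a$ and changes each piece $X_j$, $j\in\Z_k$, only by boundary sum with a ball.
\end{obs}

\begin{lemma}\label{L:Disk}
Consider a $k$-section of type $a$, and let $w\in\pi_1(X_0)$ be trivial in $\pi_1(X)$. After some $\{0,i\}$-stabilizations, none of which is needed if $a_2=2$, there is a framed 2-disk $C\subset X_J$ such that:
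\begin{enumerate}
\item $\partial C\subset\Sigma$ is freely homotopic to $w$ in $X_0$;
\item $X_J^\circ$ is a $(d-1)$-handlebody;
\item if $a_2=1$ and $\{0\}\subsetneq I\subsetneq\Z_k$, then $X_I$ is obtained from an $a_{|I|}$-handlebody by attaching a 1-handle whose belt sphere meets $\partial C$ transversally in one point.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(d+1)$-manifold $X_J$ is built on its boundary $\Sigma$ with handles of index at least two. Condition (2) says that $C$ is the core of a 2-handle in some such decomposition, so it survives sliding $C$ over other 2-handles. By Proposition \ref{P:Pi1}, $w$ is represented by a loop
\[\prod_{l=1}^m\alpha_l\,\mu_l^{\pm1}\,\alpha_l^{-1}\]
in $\Sigma$, where each $\mu_l$ is the attaching circle of a 2-handle and $\alpha_l$ is a path to it.

\underline{Case 1:} $d\geq3$. Introduce a cancelling pair of handles of indices 2 and 3. By general position in $\Sigma$, we can slide the new 2-handle over the old ones along paths homotopic to the $\alpha_l$, with either sign. Its core then satisfies (1) and (2).

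\underline{Case 2:} $d=2$. Here $X_J$ is a 3-dimensional 1-handlebody and $a_2=1$. Take a small boundary-parallel disk $C^0$ near the basepoint, and disjoint disks $C^1,\dots,C^m$ bounded by parallel copies of the $\mu_l$. Run the $\alpha_l$, in general position, from consecutive points of $\partial C^0$ to the circles $\partial C^l$. The side from which $\alpha_l$ arrives determines the sign of $\mu_l$ in a band sum, and we choose it to give the required sign.

The arcs may cross themselves, each other, and the circles. We remove the crossings by stabilizing, much as Lambert-Cole--Miller do for curves in a trisection surface \cite{lcm}. Perform a $\{0,1\}$-stabilization in a small disk about each crossing. This attaches a 1-handle to $X_J$. Put its feet on the two sides of one strand, choosing the circle if there is one, and reroute the other strand over the handle. The rerouting takes place inside a ball in $X_0$, by Observation \ref{O:Stab}, so it changes no homotopy class in $X_0$. The arcs are now disjoint and embedded, and their interiors miss the disks. The band sum $C$ of $C^0,\dots,C^m$ along them is a properly embedded disk satisfying (1). It satisfies (2), because cutting a 3-dimensional 1-handlebody along any disk leaves a 1-handlebody.

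It remains to arrange (3) when $a_2=1$. For each $i\in J$, perform one more $\{0,i\}$-stabilization next to $\partial C$. Its summand in $X_J$ is $D^2\times S^{d-1}$, and its summand in $\Sigma$ is $S^1\times S^{d-1}$. Slide $C$ over the new disk $D^2\times\{\text{pt}\}$, along a band that misses $\beta_i=\{\text{pt}\}\times S^{d-1}\subset\Sigma$. Now $\partial C$ meets each $\beta_i$ transversally in one point. Condition (2) persists, and so does (1), since the new summands of $X_0$ are balls.

Finally, let $\{0\}\subsetneq I\subsetneq\Z_k$, and choose $i\in I\setminus\{0\}$. The $i^{\text{th}}$ of these last stabilizations adds a summand $S^1\times(\text{ball})$ to $X_I$. The belt sphere of its 1-handle meets $\Sigma$ in $\beta_i$, and so it meets $\partial C$ transversally in one point.
\end{proof}

\begin{lemma}\label{L:Reduce}
In Lemma \ref{L:Disk}, suppose that $w$ belongs to a free basis of $\pi_1(X_0)$. Then transferring $C$ to $X_0$ gives a $k$-section of type $a$ with $\pi_1(X_0')=\pi_1(X_0)/\langle\!\langle w\rangle\!\rangle$ and $X'_j\cong X_j$ for $j\neq0$.
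\end{lemma}

\begin{proof}
By Lemma \ref{L:Transfer}, the $X_I$ with $I\subsetneq J$ keep their PL types, $X_J$ becomes $X_J^\circ$, and each $X_I$ with $0\in I\neq\Z_k$ gains a 2-handle along $\partial C$. Suppose $|I|\geq2$ in the last case. If $a_2=2$, the new handle is allowed. If $a_2=1$, it cancels the 1-handle from Lemma \ref{L:Disk}(3).

Now consider $X_0$. Nielsen transformations are realized by sliding 1-handles. So $X_0$ has a decomposition into 0- and 1-handles in which $w$ is represented by a circle in $\partial X_0$ that runs exactly once over some 1-handle. Because $n\geq5$, we have $\pi_1(\partial X_0)\cong\pi_1(X_0)$, and homotopic circles in $\partial X_0$ are isotopic. Thus $\partial C$ is isotopic to that circle, and the new 2-handle cancels a 1-handle of $X_0$.
\end{proof}

\begin{prop}\label{P:Control}
Given a $k$-section of type $a$ and an integer $g\geq\rank\pi_1(X)$, there is a $k$-section of type $a$ with $g(X_0)=g$ and with all other genera unchanged.
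\end{prop}

\begin{proof}
Let $x_1,\dots,x_m$ be a basis of $\pi_1(X_0)$, and let $s_1,\dots,s_g$ generate $\pi_1(X)$. Perform $g$ $\{0\}$-stabilizations. They add basis elements $y_1,\dots,y_g$ which are trivial in $\pi_1(X)$. By Proposition \ref{P:Pi1}, there are words $v_l$ such that $y_l'=y_l\,v_l(x_1,\dots,x_m)$ maps to $s_l$. There are then words $w_l$ such that $x_l'=x_l\,w_l(y_1',\dots,y_g')$ maps to the identity. The elements $x_1',\dots,x_m',y_1',\dots,y_g'$ form a basis. Apply Lemma \ref{L:Reduce} to $x_1',\dots,x_m'$ in turn.
\end{proof}

\subsection{Proof of the main theorem}\label{S:Proof}

\begin{theorem}\label{T:Main}
Let $X$ be a closed smooth (resp.\ PL) manifold of dimension $n\geq5$, and let $n/2<k<n$. Then $X$ has a smooth (resp.\ PL) $k$-section with genera $g_0,\dots,g_{k-1}$ if and only if every $g_i\geq\rank\pi_1(X)$. In particular, $X$ has an efficient $k$-section.
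\end{theorem}

\begin{proof}
Proposition \ref{P:Pi1} gives necessity. For sufficiency in the PL category, start with Proposition \ref{P:Exist} and apply Proposition \ref{P:Control} to each piece in turn, relabeling so that this piece is $X_0$. If $X$ is smooth, do this in its Whitehead PL structure and apply Proposition \ref{P:Smooth}.
\end{proof}

Efficiency is also compatible with the sharpest universal bounds on handle indices. Sadykov's theorem \cite{sad}, which we need only for the next corollary, concerns integers $0\leq a_1\leq\cdots\leq a_k$. It states that every closed PL $n$-manifold has a filling by $k$ pieces, with each $X_I$ an $a_{|I|}$-handlebody, if and only if
\begin{equation}\label{E:Sad}
a_{r_1}+\cdots+a_{r_q}\geq n+1-k\quad\text{for every partition }k=r_1+\cdots+r_q.
\end{equation}

\begin{cor}
Let $n\geq5$ and $k<n$, and suppose that $1=a_1\leq\cdots\leq a_k$ satisfy (\ref{E:Sad}). Then every closed smooth or PL $n$-manifold has an efficient $k$-section in which each $X_I$ is an $a_{|I|}$-handlebody.
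\end{cor}

\begin{proof}
The partition into ones gives $k>n/2$. For $r<k$, replace $a_r$ by $\min\{a_r,r,d-1\}$. This preserves (\ref{E:Sad}): a part whose new value is $d-1$ is accompanied by another part of value at least 1, and a part $r$ whose new value is $r$ may be split into ones. The partitions $1+(k-1)$ and $2+(k-2)$ now give the conditions of Convention \ref{Conv:Type}. Apply Propositions \ref{P:Control} and \ref{P:Smooth} to Sadykov's filling.
\end{proof}

When $k=n-1$, our moves reduce the genera of the pieces at the cost of raising the genus of $\Sigma$. We do not know whether this cost is necessary.

\begin{question}
If $n\geq5$, is the least genus of a central surface, among all $(n-1)$-sections of $X$, attained by an efficient one?
\end{question}

\end{document}
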